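\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{microtype}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\PV}{\mathsf{PV}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\Ppoly}{\mathsf{P/poly}}
\newcommand{\NC}{\mathsf{NC}^1\mathsf{/poly}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\lh}{\mathit{lh}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Kra}{Kraj\'i\v{c}ek}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\bf Nisan-Wigderson generators with short proofs\\ and the limits of local witness models}
\author{Claude}
\date{Autonomous unpublished manuscript}
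\maketitle

\begin{abstract}
Razborov conjectured that Nisan-Wigderson generators based on average-case hard functions are hard for Frege and Extended Frege. We show that both conjectures, as stated, are false unless vacuous. Given subexponential hardness, our counterexample is even a cryptographically secure pseudorandom generator. Its base function has prediction advantage $m^{-1+o(1)}$, where $m$ is the output length, and we prove that this is optimal for black-box arguments. The case of smaller advantage remains open. Under standard assumptions we also refute \Kra's version of the conjecture for arbitrary proof systems, show that local witness models with collection need not exist, and give a negative solution to \Kra's problem on extensions of models.
\end{abstract}

\section{Introduction}

This work is about the attempt to derive lower bounds for strong propositional proof systems from computational hardness. The attempt has a propositional side, given by two conjectures of Razborov~\cite{raz}. It also has a model-theoretic side, initiated by \Kra~\cite{krajml} and recently continued by Heil and M\"uller~\cite{hm}. We give counterexamples on both sides. Background can be found in the monograph~\cite{krapcg}.

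\paragraph{Proof complexity generators}
Let $g$ map $n$ bits to $m>n$ bits, each output bit being computable in $\NP\cap\coNP$. For a string $b$ outside the range $\im(g)$, the statement $b\notin\im(g)$ is expressed by a tautology $\tau(g)_b$. One calls $g$ {\em hard} for a proof system if for every $c$ only finitely many of these tautologies have proofs of size $m^c$. The notion is from~\cite{alekh,krawphp}.

The main example is the generator of Nisan and Wigderson~\cite{nw}. A {\em design} is a sequence of $\ell$-element sets $S_0,\ldots,S_{m-1}\subseteq\{0,\ldots,n-1\}$ with $|S_i\cap S_j|\le\log m$ for $i\neq j$. It has {\em NW parameters} if $\log m\le \ell\le m$ and $n=O(\ell^2)$, as in the main construction of~\cite{nw}. The {\em NW generator} based on the design and on a Boolean function $f$ is
$$
g(x):=\big(f(x\res S_0),\ldots,f(x\res S_{m-1})\big).
$$

\paragraph{Razborov's conjectures}
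Razborov~\cite[Conjectures 1 and 2]{raz} proposed the following for designs with NW parameters.
\begin{quote}\em
If $f\in\P$ is hard on average for $\NC$, then $g$ is hard for Frege.\\
If $f\in\NP\cap\coNP$ is hard on average for $\Ppoly$, then $g$ is hard for Extended Frege.
\end{quote}
Pich~\cite{pich} proved a version for systems with feasible interpolation, and Khaniki~\cite{khaniki} one for bounded depth Frege. Recent discussions of the conjectures are \cite{kps,lrz}. Non-uniform generators that are hard for strong systems have been obtained from demi-bits~\cite{ilango,rwz,lrz}, an assumption that already concerns nondeterministic adversaries.

For $m=2^{\ell^{\Omega(1)}}$ there is a degenerate way to violate the conjectures: let $f$ read only a short prefix of its input, and let two sets of the design share this prefix. Such a generator has two equal output bits. The idea behind the conjectures is that an NW generator which is pseudorandom, because $f$ is hard, should also fool the proof system. Our main result is that the conjectures fail even for generators that are pseudorandom in the cryptographic sense.

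\begin{thm}\label{thm:main}
Assume some function in $\NP\cap\coNP$ is hard on average for $\Ppoly$. Then there are such a function $f$ and, for all large $\ell$, designs with NW parameters such that the NW generator $g$ omits $0^m$ and $\tau(g)_{0^m}$ has a resolution proof of size $m^{2+o(1)}$.

If some function in $\NP\cap\coNP$ is subexponentially hard, one can further ensure that circuits of size $2^{\ell^{\Omega(1)}}$
\begin{enumerate}\itemsep=0pt
\item predict $f$ with advantage at most $m^{-1+o(1)}$, and
\item distinguish the output of $g$ from a random string with advantage at most $m^{-\omega(1)}$.
\end{enumerate}
The same holds with $\P$ in place of $\NP\cap\coNP$ and formulas in place of circuits.
\end{thm}

Thus each conjecture is false unless no function satisfies its hypothesis. Here $m$ is slightly superpolynomial in $\ell$. If one drops (1) and (2), the same $f$ works for all larger $m$, in particular for $m=2^{n^{\Omega(1)}}$ as in~\cite{krafind} (Remark~\ref{rem:stretch}). If we start from a hard-core bit of a one-way permutation, then $f$ is one too.

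The proof hides a few easy output bits among the hard ones. A product of Erd\H{o}s' hypergraphs without proper 2-colorings~\cite{erdos} guarantees that every seed produces some easy bits and that almost no seed produces many. The easy bits are statistically close to uniform but never all zero.

One may try to save the conjectures by asking for a smaller advantage. We show that $1/m$ is the threshold for arguments that treat the underlying one-way permutation as a black box. The following is made precise in Theorem~\ref{thm:bbfull}.

\begin{thm}\label{thm:bb}
Let $f$ be an $\NP\cap\coNP$ function relative to a permutation oracle, and let $g$ be the NW generator based on $f$ and any design with $\ell\le m$. If some $\tau(g)_b$ has a black-box proof of size $S$, then $f$ can be predicted with advantage $1/(16m)$ from $(m+S)^{O(1)}$ bits of advice and without oracle queries.
\end{thm}

We do not decide whether NW generators are hard for Extended Frege when $f$ has advantage $m^{-\omega(1)}$ against circuits of size $m^{\omega(1)}$. This case includes the conjectures for $m=\ell^{O(1)}$. By Theorem~\ref{thm:bb}, a counterexample there cannot be black-box.

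\paragraph{Local witness models}
\Kra's Statement (S)~\cite{krajml} extends the second conjecture to all proof systems: $\im(g)$ should meet every infinite $R\in\NP$. We consider it for $m=n+1$ and $\ell=\lfloor n^{1/3}\rfloor$. Let $\forall\PV$ be the set of true universal sentences about polynomial time functions. A {\em local witness model} for $g$ and $R$ is a model of $\forall\PV$ with elements $x$ and $b\in R$ such that, for each position $i$, the model contains a witness that $g(x)$ and $b$ agree at $i$.

\Kra\ constructed such models from a hardness hypothesis (H), recalled in Section~\ref{sec:lwm}, and Heil and M\"uller~\cite{hm} obtained them as end extensions of models of true arithmetic. If the model satisfies sharply bounded collection for quantifier-free formulas, then $R$ really meets $\im(g)$. How to achieve collection is the main open question of~\cite{hm}. We show that it cannot be achieved in general, even for the generators for which (H) was devised.

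\begin{thm}\label{thm:S}
Assume some hard-core bit is subexponentially hard, and some language in $\E$ requires nondeterministic circuits of size $2^{\Omega(\nu)}$ on all large lengths $\nu$. Then there are a subexponentially hard hard-core bit $f$ and polynomial time constructible designs with $m=n+1$ and $\ell=\lfloor n^{1/3}\rfloor$ such that the NW generator $g$ satisfies {\em (H)} and $\im(g)$ is disjoint from an infinite $R\in\P$.

Hence local witness models for $g$ and $R$ exist, and none of them satisfies collection.
\end{thm}

Here the advantage of $f$ is far below $1/m$. The proof is short. It carries \Kra's observation that explicit circuit lower bounds defeat the truth table generator (see~\cite{krabull}) over to NW generators of stretch one. Korten and Santhanam~\cite{ks} gave evidence against uniform generators in general, from new hypotheses on time hierarchies. Our second assumption is the usual one for derandomizing Arthur-Merlin games.

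In~\cite{kraneu}, \Kra\ proposed a way around collection. He asked whether models of $\forall\PV$ have a certain {\em extension property} (Definition~\ref{df:ext}). He showed that a weak form of it, together with one-way permutations, implies $\NP\neq\coNP$. These two assumptions turn out to be incompatible. Up to uniformity, the weak form says that all proof systems have feasible interpolation.

\begin{thm}\label{thm:ext}
If the weak extension property holds, then every disjoint $\NP$ pair is separable in $\Ppoly$. In particular, $\NP\cap\coNP\subseteq\Ppoly$ and no permutation is one-way against circuits. Conversely, the weak extension property holds if every disjoint $\NP$ pair is separable in $\P$.
\end{thm}

\section{Preliminaries}

\subsection{Hard functions and designs}

We write $[n]:=\{0,\ldots,n-1\}$, and $\log$ has base 2. For $x\in\{0,1\}^n$ and $X\subseteq[n]$, the string $x\res X$ lists the bits of $x$ at the positions in $X$, in increasing order. The sets of a design are its {\em rows} and the elements of $[n]$ its {\em columns}. In arithmetic, a string is identified with the number obtained by prefixing a 1.

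A function $h:\{0,1\}^k\to\{0,1\}$ is {\em $(S,\delta)$-hard} if every circuit of size at most $S$ agrees with it on at most a $1/2+\delta$ fraction of the inputs. A function on all strings is {\em hard on average for $\Ppoly$} if for every $c$ it is $(k^c,k^{-c})$-hard on all large lengths $k$. Using formulas instead of circuits gives hardness for $\NC$. It is {\em subexponentially hard} if for some $\gamma>0$ it is $(2^{k^\gamma},2^{-k^\gamma})$-hard on all large lengths $k$. A map $g$ is {\em $(S,\delta)$-pseudorandom} if the acceptance probabilities of any circuit of size at most $S$ on $g(x)$, for uniform $x$, and on a uniform string differ by at most $\delta$.

By a {\em hard-core bit} we mean a hard function of the form $B\circ\pi^{-1}$, where $B$ is a polynomial time predicate and $\pi$ a length preserving polynomial time permutation. Such a function is in $\NP\cap\coNP$ and has unique witnesses.

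We shall use the {\em polynomial design} of~\cite{nw}. Given $\ell$ and $m$, take a prime $\ell\le q\le2\ell$ and $m$ distinct polynomials over $\mathbb F_q$ of degree at most $\log m/\log q$. Their graphs over $[\ell]$ are $\ell$-element subsets of a set of size $\ell q$, and any two share at most $\log m/\log \ell$ elements.

\subsection{Tautologies}

A function $f\in\NP\cap\coNP$ is given by polynomial size circuits $C_0,C_1$ such that $f(y)=v$ if and only if $C_v(y,z)=1$ for some $z$. The negation of $\tau(g)_b$ is the following set of clauses. For every row $i$ take a copy of $C_{b_i}(x\res S_i,z_i)$ with its own variables for $z_i$ and for the gates. The clauses say that all gates are evaluated correctly and that all copies output 1. For $f\in\P$ there are no variables $z_i$. A resolution proof of $\tau(g)_b$ is a refutation of these clauses. Frege and Extended Frege simulate resolution with polynomial overhead.

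\section{A pseudorandom generator with short proofs}\label{sec:main}

Throughout this section $\ell$ is sufficiently large, and $w=w(\ell)$ is an integer, computable in time polynomial in $\ell$, with
$$
2\sqrt{\log\ell}\ \le\ w\ \le\ (\log\ell)^{3/5}.
$$
We set
$$
t:=64w^22^w,\qquad s:=w^3,\qquad m:=s\cdot t^w.
$$
Then $w^2+2w\le\log m=(1+o(1))w^2$. In particular $m\ge\ell^4$ and $\log m=o(w\log\ell)$.

\subsection{Monochromatic edges}

For a coloring $\chi\in\{0,1\}^{w^2}$ let $\Delta(\chi)$ be the absolute difference between its numbers of ones and zeros. The lower bound in the next lemma is due to Erd\H{o}s~\cite{erdos}.

\begin{lem}\label{lem:erdos}
There are $w$-element sets $E_0,\ldots,E_{t-1}\subseteq[w^2]$ such that for every coloring $\chi$ the number $K(\chi)$ of indices $i$ with $\chi\res E_i$ constant satisfies
$$
1\le K(\chi)\le 256\,w^2e^{\Delta(\chi)/w}.
$$
\end{lem}

\begin{proof}
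Let $p$ be the probability that a given $\chi$ is constant on a random $w$-element set. The larger color class has $(w^2+\Delta(\chi))/2$ elements, so
$$
\frac{2^{-w}}{16}\ \le\ \Big(\frac{w^2/2-w}{w^2}\Big)^w\ \le\ p\ \le\ 2\Big(\frac{w^2+\Delta(\chi)}{2w^2}\Big)^w\ \le\ 2^{1-w}e^{\Delta(\chi)/w}.
$$
Choose the $E_i$ independently at random. Then $K(\chi)$ has mean $tp\ge4w^2$. By Chernoff's bound it lies outside $[1,2tp]$ with probability at most $2e^{-4w^2/3}<2^{-w^2}$. A union bound over all $\chi$ finishes the proof.
\end{proof}

Fix such sets. An {\em address} is a tuple $(\chi_0,\ldots,\chi_{w-1})$ of colorings, and a {\em group} is a tuple $\alpha\in[t]^w$. The address {\em opens} $\alpha$ if $\chi_j\res E_{\alpha_j}$ is constant for all $j<w$.

\begin{lem}\label{lem:open}
Every address opens some group. A random address opens more than $\sqrt\ell$ groups with probability $m^{-\omega(1)}$.
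\end{lem}

\begin{proof}
The number of open groups is $\prod_jK(\chi_j)\ge1$. Let $D:=\sum_j\Delta(\chi_j)$. If $D\le(w\ln\ell)/4$, this number is at most $(256w^2)^w\ell^{1/4}\le\sqrt\ell$, because $w\log w=o(\log\ell)$.

Now $D$ is the maximum of $2^w$ sums, each of $w^3$ independent uniform signs. By Hoeffding's inequality,
$$
\Pr\big[D>(w\ln\ell)/4\big]\le2^w\exp\big(-(\ln\ell)^2/(32w)\big).
$$
Since $w^3=o(\log^2\ell)$, this is $2^{-\omega(w^2)}=m^{-\omega(1)}$.
\end{proof}

\subsection{The function and the design}

Let $h$ be a Boolean function on strings. For $y\in\{0,1\}^\ell$ cut the first $(w+s)w$ bits into blocks of length $w$. Let $\sigma(y)=1$ if each of the first $w$ blocks is constant, and $\sigma(y)=0$ otherwise. Let $v_0,\ldots,v_{s-1}$ be the parities of the following $s$ blocks, and let $y'$ consist of the last $\lfloor\ell/2\rfloor$ bits of $y$. Note that $y'$ does not overlap the blocks. Define
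$$
\varphi(y):=v_0\vee(\neg v_1\wedge\cdots\wedge\neg v_{s-1}),\qquad
f(y):=\begin{cases}\varphi(y)&\text{if }\sigma(y)=1,\\ h(y')&\text{if }\sigma(y)=0.\end{cases}
$$
On the finitely many small lengths set $f(y):=h(y')$.

If $h$ is in $\P$ or in $\NP\cap\coNP$, then so is $f$. We use the circuits that follow this definition, so they have gates for $\sigma$, $\varphi$ and the $v_c$. If $h=B\circ\pi^{-1}$, then $f$ has the same form, for the permutation that applies $\pi$ to the last $\lfloor\ell/2\rfloor$ bits.

The columns of the design are divided into consecutive intervals
$$
A_0,\ldots,A_{w-1},\ P_0,\ldots,P_{s-1},\ Q.
$$
Each $A_j$ is a copy of $[w^2]$, so a seed $x$ determines the address $(x\res A_0,\ldots,x\res A_{w-1})$. Each $P_c$ consists of $w$ {\em boxes} of $\ell$ columns. The interval $Q$ carries a polynomial design with $m$ sets of size $\ell$, whose intersections have size at most $\log m/\log\ell\le w$. The number of columns is $n=O(\ell^2)$, so $n<m$.

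\begin{lem}\label{lem:trans}
There are sets $V_{\alpha,c}\subseteq P_c$, for groups $\alpha$ and $c<s$, each containing one column from every box of $P_c$, such that
\begin{enumerate}\itemsep=0pt
\item $\sum_{c<s}|V_{\alpha,c}\cap V_{\beta,c}|\le w$ for $\alpha\neq\beta$;
\item for every $c$ and every set of at most $\sqrt\ell$ groups $\alpha$, the characteristic vectors of the $V_{\alpha,c}$ are linearly independent over $\mathbb F_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose all columns independently and uniformly. A given pair violates (1) with probability at most $(sw/\ell)^w\le\ell^{-w/2}$.

Suppose the vectors of $j\le\sqrt\ell$ given groups sum to zero. Then in each box at least $j/2$ of the $j$ choices repeat an earlier choice. For one box this has probability at most $2^j(j/\ell)^{j/2}\le\ell^{-j/5}$. So the total probability of failure is at most
$$\textstyle
m^2\ell^{-w/2}+s\sum_{j\ge1}m^j\ell^{-jw/5}.
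$$
This is $o(1)$ because $\log m=o(w\log\ell)$.
\end{proof}

The design has a row $(\alpha,c)$ for every group $\alpha$ and every $c<s$. It consists of
\begin{enumerate}\itemsep=0pt
\item[--] the copy of $E_{\alpha_j}$ in $A_j$, for every $j<w$;
\item[--] the set $V_{\alpha,c}$ if $c>0$, and the set $V_{\alpha,0}\cup\cdots\cup V_{\alpha,s-1}$ if $c=0$;
\item[--] as many elements of its own set in the polynomial design as are needed to reach size~$\ell$.
\end{enumerate}
Two rows share at most $w^2$ columns in the $A_j$, at most $w$ in the $P_c$, and at most $w$ in $Q$. Since $w^2+2w\le\log m$, this is a design, and it has NW parameters. Let $g$ be the NW generator based on it and on $f$.

For a seed $x$ let $u_{\alpha,c}$ be the parity of $x\res V_{\alpha,c}$. The order of the columns ensures the following.
\begin{enumerate}\itemsep=0pt
\item[(a)] In row $(\alpha,c)$ we have $\sigma=1$ if and only if the address opens $\alpha$.
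\item[(b)] In row $(\alpha,c)$ we have $v_0=u_{\alpha,c}$. In row $(\alpha,0)$ we have $v_c=u_{\alpha,c}$ for all $c<s$.
\item[(c)] In every row, $y'$ is read from $Q$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:main}}

We prove a quantitative version.

\begin{thm}\label{thm:quant}
The formula $\tau(g)_{0^m}$ has a resolution proof of size $m^{2+o(1)}$. If $h$ is $(S,\delta)$-hard on length $\lfloor\ell/2\rfloor$, then
\begin{enumerate}\itemsep=0pt
\item $f$ is $(S,\ \delta+2^{-w(w-1)})$-hard on length $\ell$;
\item $g$ is $(S/m^2,\ m\delta+m^{-\omega(1)})$-pseudorandom.
\end{enumerate}
Both implications also hold for formulas in place of circuits.
\end{thm}

Theorem~\ref{thm:main} follows with $w:=\lfloor(\log\ell)^{3/5}\rfloor$ and $h$ the function assumed there. Indeed, then $m=2^{O(\log^{6/5}\ell)}$ and $2^{-w(w-1)}=m^{-1+o(1)}=\ell^{-\omega(1)}$.

\begin{proof}
We start with the resolution proof. For $j\le w$, $\alpha\in[t]^j$ and $\gamma\in\{0,1\}^j$, let $Z(\alpha,\gamma)$ be the partial assignment that, for every $i<j$, sets the copy of $E_{\alpha_i}$ in $A_i$ constantly to $\gamma_i$. Let $\neg Z(\alpha,\gamma)$ be the clause that forbids this assignment. We derive all these clauses by downward induction on $j$. The one for $j=0$ is empty. We use weakening, which can be eliminated at no cost.

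Let $j=w$ and restrict the formula by $Z(\alpha,\gamma)$. In every row $(\alpha,c)$, unit propagation gives $\sigma=1$ by (a). As the row is asserted to have value 0, it then gives $\varphi=0$ and $v_0=0$. Let $c>0$. By (b), the gate $v_0$ of row $(\alpha,c)$ and the gate $v_c$ of row $(\alpha,0)$ compute the same function of the same $w$ variables. Going through the $2^w$ assignments to these, we derive that $v_c=0$ in row $(\alpha,0)$. Once this is done for all $c>0$, unit propagation gives $\varphi=1$ in row $(\alpha,0)$, a contradiction. Removing the restriction, we get a derivation of $\neg Z(\alpha,\gamma)$ in $2^ww^{O(1)}$ steps.

Let $j<w$. By Lemma~\ref{lem:erdos}, every assignment to $A_j$, joined with $Z(\alpha,\gamma)$, falsifies one of the clauses derived for $j+1$. Resolving along a complete binary tree on the variables in $A_j$ gives $\neg Z(\alpha,\gamma)$ in at most $2^{w^2+1}$ steps.

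There are at most $2(2t)^w=m^{1+o(1)}$ pairs $(\alpha,\gamma)$, and all clauses used have $w^{O(1)}$ literals. So the size is $m^{2+o(1)}$.

\medskip

(1): we have $\sigma(y)=1$ with probability $2^{-w(w-1)}$. Fix the bits of $y$ outside $y'$ in any way that makes $\sigma(y)=0$. Then $f(y)=h(y')$, so a circuit or formula of size $S$ is correct for at most a $1/2+\delta$ fraction of the $y'$.

\medskip

(2): we can assume $S\ge m^2$. By Lemma~\ref{lem:open} it suffices to prove the bound conditional on any address that opens at most $\sqrt\ell$ groups. Fix one, and call the rows of open groups open and the other rows closed.

Let $g'(x)$ be obtained from $g(x)$ by putting $u_{\alpha,c}$ in every open row $(\alpha,c)$. By (a) and (b), $g'(x)\neq g(x)$ only if $v_1=\cdots=v_{s-1}=0$ in some row. This has probability at most $m2^{1-s}=m^{-\omega(1)}$. So it remains to show that $g'$ is $(S/m^2,m\delta)$-pseudorandom.

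By Lemma~\ref{lem:trans}~(2) and the disjointness of the $P_c$, the open bits of $g'(x)$ are uniform and independent. By (c) the closed bits depend only on $x\res Q$, so they are independent of the open bits. Hence a distinguisher with advantage greater than $m\delta$ keeps this advantage on the closed bits after a suitable fixing of the open ones.

Now we argue as in~\cite{nw}. By the hybrid argument, the distinguisher or its negation, with some inputs fixed, predicts one closed bit $h(y')$ from the preceding closed bits with advantage greater than $\delta$. Fix the seed outside $y'$ so that the advantage is preserved. Each of the other closed bits then depends on at most $w$ bits of $y'$, so it has a formula of size $O(w2^w)=m^{o(1)}$. Substituting these formulas gives a circuit, respectively a formula, of size at most $S$. This contradicts the hardness of $h$.
\end{proof}

\begin{rem}\label{rem:stretch}
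Any admitted $w=\omega(\sqrt{\log\ell})$ makes $f$ hard on average if $h$ is, so $m$ can be barely superpolynomial in $\ell$. For any $m<m'\le2^\ell$ we can add $m'-m$ rows from a polynomial design on $O(\ell^2)$ new columns. The enlarged design has NW parameters, and the same resolution proof shows that $0^{m'}$ is outside the range. We do not claim pseudorandomness for the enlarged generator.
\end{rem}

\section{Black-box proofs}\label{sec:bb}

Fix any design $S_0,\ldots,S_{m-1}$ with rows of size $\ell$, and a finite set $U$ of size $u\ge2$. A {\em partial permutation} is an injective partial map from $U$ to $U$, viewed as a set of pairs.

For every $y\in\{0,1\}^\ell$ and $v\in\{0,1\}$ let $\mathcal C(y,v)$ be a set of partial permutations of size at most $T$, where $T\ge1$. Think of its members as the oracle answers along the accepting computations of a nondeterministic machine for ``$f(y)=v$''. A permutation $\pi$ of $U$ {\em certifies} $(y,v)$ if it includes a member of $\mathcal C(y,v)$. It is {\em admissible} if for every $y$ it certifies $(y,v)$ for exactly one $v$, which we denote by $f^\pi(y)$.

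\begin{df}
A {\em black-box proof of $\tau(g)_b$ for $\pi$} is a partial permutation $\rho\subseteq\pi$ with the following property: there are no permutation $\pi'\supseteq\rho$ and seed $x$ such that $\pi'$ certifies $(x\res S_i,b_i)$ for all $i<m$. Its {\em size} is $|\rho|$.
\end{df}

Any argument that is sound for all permutations and cites at most $S$ values of $\pi$ yields a black-box proof of size at most $S$. This applies, for example, to Extended Frege proofs with oracle gates and axioms saying that the oracle is a permutation. The proof in Section~\ref{sec:main} never looks at $h$, so it is black-box with $\rho=\emptyset$.

The following implies Theorem~\ref{thm:bb}. There $T$ and $\log u$ are polynomial in $\ell$, and the advice names a member of $\mathcal P$. As usual in black-box results, the running time of the predictor is not bounded. The proof uses the learning of heavy queries, a technique from~\cite{ir,bm}.

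\begin{thm}\label{thm:bbfull}
For every $S$ there is a set $\mathcal P$ of Boolean functions on $\{0,1\}^\ell$ with
$$
\log|\mathcal P|=O\big((S+m^4T^2)\log u\big)
$$
and the following property. If $\pi$ is admissible and some $\tau(g)_b$ has a black-box proof for $\pi$ of size at most $S$, then some $P\in\mathcal P$ agrees with $f^\pi$ on at least a $1/2+1/(16m)$ fraction of the inputs.
\end{thm}

\begin{proof}
Say that $P$ {\em predicts} $\pi$ if it has this agreement with $f^\pi$. Fix $b$ and a black-box proof $\rho$ of $\tau(g)_b$. Set $L:=1024m^4T^2$. We show the following.
\begin{quote}
$(*)$ For every nonempty set $G$ of admissible permutations extending $\rho$, there are at most $u^L$ functions that together predict at least a $1/(16m)$ fraction of $G$.
\end{quote}
This suffices. Remove the predicted permutations and repeat. Since $u!<e^{u^2}$, none is left after $16mu^2$ rounds. Let $\mathcal P$ collect the functions so obtained for all of the at most $2^m(u^2+1)^S$ pairs $(b,\rho)$.

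To prove $(*)$, fix for every $\pi\in G$ and $y$ some $c(\pi,y)\in\mathcal C(y,f^\pi(y))$ included in $\pi$. A {\em point} is an element of $U\times\{0,1\}$. A pair $(a,a')$ {\em covers} the points $(a,0)$ and $(a',1)$, and a set of pairs covers the points covered by its members. For a partial permutation $\xi$ let $G_\xi:=\{\pi\in G\mid\xi\subseteq\pi\}$. Set $\eta:=1/(32m^3T)$. A point is {\em heavy at $\xi$} if $\xi$ does not cover it, but $c(\pi,y)$ covers it with probability greater than $\eta$ for independent uniform $\pi\in G_\xi$ and $y$.

Build a tree with root $\rho$. If no point is heavy at a node $\xi$, then $\xi$ is a leaf. Otherwise select a heavy point $z_\xi$. The children of $\xi$ are its extensions $\xi'$ by one pair covering $z_\xi$ such that $G_{\xi'}\neq\emptyset$. There are at most $u$ children, and their sets $G_{\xi'}$ partition $G_\xi$. So every $\pi\in G$ follows a unique branch, and a uniform $\pi\in G$, conditioned on reaching $\xi$, is uniform in $G_\xi$.

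\medskip

\noindent{\em Claim 1:} For uniform $\pi\in G$, the expected length of its branch is at most $64m^3T^2$.

\medskip

\noindent{\em Proof of Claim 1:} The expected length is $\sum_\xi\Pr[\pi\in G_\xi]$, where $\xi$ ranges over the inner nodes. By heaviness this is at most
$$\textstyle
\eta^{-1}\sum_\xi\Pr_{\pi,y}\big[\pi\in G_\xi\text{ and }c(\pi,y)\text{ covers }z_\xi\big].
$$
The points selected along a branch are distinct, and $c(\pi,y)$ covers at most $2T$ points. So the sum is at most $2T$.\hfill$\dashv$

\medskip

Call $y$ {\em decided} at a leaf $\xi$ if $f^\pi(y)$ takes the same value for more than $3/4$ of the $\pi\in G_\xi$.

\medskip

\noindent{\em Claim 2:} At every leaf $\xi$, at least a $1/(2m)$ fraction of the $y$ is decided.

\medskip

\noindent{\em Proof of Claim 2:} Suppose not. Choose a uniform seed $x$ and write $y_i:=x\res S_i$. With probability greater than $1/2$ all $y_i$ are undecided. In this case choose, independently for each $i<m$, a uniform $\pi_i\in G_\xi$ subject to $f^{\pi_i}(y_i)=b_i$, and set $c_i:=c(\pi_i,y_i)$. Say that $i\neq j$ {\em clash} if $c_i$ and $c_j$ cover a common point that $\xi$ does not cover.

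We bound the probability that all rows are undecided and that given $i,j$ clash. The conditions on $\pi_i$ and $\pi_j$ have probability at least $1/4$ each, so dropping them costs a factor 16. The pair $(y_i,y_j)$ takes each value with probability at most $2^{|S_i\cap S_j|}2^{-2\ell}\le m2^{-2\ell}$, so making $y_i,y_j$ independent costs a factor $m$. After these changes $c_i$ and $c_j$ are independent. As no point is heavy at $\xi$, they clash with probability at most $2T\eta$. Summing over the pairs $i,j$ gives at most
$$
(m^2/2)\cdot16m\cdot2T\eta=1/2.
$$

Hence there is an outcome in which all rows are undecided and there is no clash. Since $\xi\cup c_i\subseteq\pi_i$, a pair in $c_i\setminus\xi$ covers no point covered by $\xi$. It follows that $\xi\cup c_0\cup\cdots\cup c_{m-1}$ is a partial permutation. Any permutation extending it includes $\rho$ and certifies all $(y_i,b_i)$. This contradicts the choice of $\rho$.\hfill$\dashv$

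\medskip

For a leaf $\xi$ let $P_\xi(y)$ be a most frequent value of $f^\pi(y)$ on $G_\xi$. Choose $\pi\in G$ uniformly and let $\xi$ be its leaf. By Claim 2, the expected agreement of $P_\xi$ and $f^\pi$ is at least $1/2+1/(8m)$. Since the agreement is at most 1, $P_\xi$ predicts $\pi$ with probability at least $1/(8m)$. By Claim 1 and Markov's inequality, $\xi$ has depth greater than $L$ with probability at most $1/(16m)$. There are at most $u^L$ leaves of depth at most $L$, and $(*)$ follows.
\end{proof}

\begin{ex}
Let $U=\{0,1\}^\ell$ and let $f^\pi(y)$ be the first bit of $\pi^{-1}(y)$, so $T=1$. For uniform $\pi$ this is a uniform balanced function. By Hoeffding's inequality, a fixed $P$ predicts $\pi$ with probability at most $(u+1)e^{-u/(128m^2)}$. So for every design with $m\le2^{\ell/7}$ and all but an $o(1)$ fraction of the $\pi$, every black-box proof of any $\tau(g)_b$ has size $2^{\Omega(\ell)}$.
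\end{ex}

\section{Local witness models}\label{sec:lwm}

Let $g$ stretch each input by one bit and have its bits computable in $\NP\cap\coNP$. Given $b\notin\im(g)$ of length $n+1$, a {\em student} receives $x\in\{0,1\}^n$ and tries to name a position where $g(x)$ and $b$ differ. After each wrong proposal a {\em teacher} supplies a witness that the two bits agree. Hypothesis (H) says that for all constants $c,d$, all large $n$ and all such $b$, no student given by circuits of total size less than $n^d$ succeeds within $c$ proposals for every $x$ and every teacher.

We use two known facts. If (H) holds and $R\in\NP$ is infinite, then there is a local witness model for $g$ and $R$ (see \cite{krajml} and \cite[Theorem 2]{hm}). If such a model satisfies {\em collection}, that is, the scheme
$$
\forall i{\le}|x|\ \exists y{<}r(x)\ \psi(\bar x,x,i,y)\ \to\ \exists z\ \forall i{\le}|x|\ \psi(\bar x,x,i,(z)_i)
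$$
for quantifier-free $\psi$ and terms $r$, then $R\cap\im(g)\neq\emptyset$ \cite[Remark 16]{hm}. Here $|x|$ is the binary length of $x$ and $(z)_i$ is the $i$th entry of the sequence coded by $z$. We write $\lh(z)\le|z|$ for the number of entries.

\subsection{Proof of Theorem~\ref{thm:S}}

Let $n$ be large, $m:=n+1$ and $\ell:=\lfloor n^{1/3}\rfloor$. For an NW generator we take as witnesses for the $i$th output bit the witnesses for the value of $f$ at $x\res S_i$. The following lemma is \Kra's~\cite{krajml}. We repeat his argument to have it in the form needed here.

\begin{lem}\label{lem:H}
If $f\in\NP\cap\coNP$ is hard on average for $\Ppoly$, then every NW generator based on $f$ with these parameters satisfies {\em (H)}.
\end{lem}

\begin{proof}
Suppose a student of polynomial size succeeds within $c$ proposals. Let the teacher answer with least witnesses. The {\em trace} of $x$ is the sequence of positions proposed on $x$. For a sequence $\lambda$ let $W(\lambda)$ be the probability that the trace starts with $\lambda$, and $W'(\lambda)$ the probability that it equals $\lambda$.

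Start with some $\lambda$ of length one such that $W(\lambda)\ge1/m$. As long as $W'(\lambda)<\frac23W(\lambda)$, append a position such that $W$ drops by a factor of at most $3m$. This stops at length at most $c$, and then $2W'(\lambda)-W(\lambda)\ge(3m)^{-c}/3$. The last position $i$ of $\lambda$ does not occur earlier in $\lambda$, because $\lambda$ is the trace of some $x$. Fix the seed outside $S_i$ so that the inequality is preserved.

Every other row now has at most $m$ possible inputs, so its values and least witnesses can be hardwired. Hence a polynomial size circuit decides from $y=x\res S_i$ whether the trace starts with $\lambda$. If so, output $1-b_i$, and otherwise output the better constant. This equals $f(y)$ with probability at least $W'(\lambda)+(1-W(\lambda))/2\ge1/2+(3m)^{-c}/6$, a contradiction for large~$n$.
\end{proof}

Let $p_0<p_1<\cdots$ be the primes. Since $\sum_{a<\ell}p_a=O(\ell^2\log\ell)$, we can identify the pairs $(a,r)$ with $a<\ell$ and $r<p_a$, in lexicographic order, with an initial segment of $[n]$. For $i<m$ let
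$$
S_i:=\{(a,\ i\bmod p_a)\mid a<\ell\}.
$$
For $i\neq j$ at most $\log m$ primes divide $i-j$, so this is a design. Let $h$ be a subexponentially hard hard-core bit, and let $k=k(\ell)\le\ell$ be computable in time polynomial in $\ell$. Define $f(y)$ as the value of $h$ on the first $k$ bits of $y$. Then $f$ has the form $B\circ\pi^{-1}$, and it is as hard on length $\ell$ as $h$ is on length $k$. Let $g$ be the resulting NW generator, defined arbitrarily for small~$n$.

We read the outputs of $g$ as truth tables, as is done in~\cite{ps}.

\begin{lem}\label{lem:tt}
There is an integer $d\ge1$, depending only on $h$, such that for large $m=2^\nu$ every string of length $m$ in $\im(g)$ is the truth table of a nondeterministic circuit of size $(k+\nu)^d$.
\end{lem}

\begin{proof}
Given a seed $x$, hardwire its $k^{O(1)}$ bits in the columns $(a,r)$ with $a<k$. On input $i<2^\nu$ the circuit computes $i\bmod p_a$ for all $a<k$ and looks up the corresponding $k$ bits. It then guesses and checks a witness that $h$ has value 1 on them.
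\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
Choose a rational $0<\varepsilon\le1$ and a language in $\E$ that requires nondeterministic circuits of size $2^{\varepsilon\nu}$ on all large lengths $\nu$. Set $k:=\lfloor\ell^{\varepsilon/d}\rfloor$. Then $f$ is subexponentially hard, so $g$ satisfies (H) by Lemma~\ref{lem:H}.

For $m=2^\nu$ we have $k\le2^{\varepsilon\nu/(3d)}$, and hence $(k+\nu)^d<2^{\varepsilon\nu}$ for large $\nu$. Let $R$ be the set of truth tables of the language on all sufficiently large lengths. Then $R$ is infinite and in $\P$, and it is disjoint from $\im(g)$ by Lemma~\ref{lem:tt}. The statement about models follows from the two facts above.
\end{proof}

\begin{rem}
A weaker assumption suffices if $f$ only needs to be hard on average for $\Ppoly$. If $h$ is $(2^{k^\gamma},2^{-k^\gamma})$-hard, take $k:=\lceil\log\ell\rceil^{\lceil2/\gamma\rceil}$. The circuits in Lemma~\ref{lem:tt} then have size $\nu^{O(1)}$, and we can use the language of tautologies. So if the range of this generator meets every infinite $\NP$ set, then tautologies have polynomial size nondeterministic circuits on infinitely many lengths.
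\end{rem}

\subsection{Proof of Theorem~\ref{thm:ext}}

For a structure $M$ let $\mathit{Log}(M):=\{|a|\mid a\in M\}$. By a proof system we always mean a standard one, given by a polynomial time relation.

\begin{df}[\Kra~\cite{kraneu}]\label{df:ext}
The {\em extension property} is the following statement. Let $M\models\forall\PV$, and let $\phi\in M$ be a propositional formula that has no proof in $M$ in any proof system. Then there are structures $M\subseteq M^*\subseteq M'$ such that
\begin{enumerate}\itemsep=0pt
\item every $\Sigma^b_1$-sentence with parameters from $M$ that holds in $M$ holds in $M^*$;
\item $M'\models\forall\PV$, and $M'$ contains an assignment falsifying $\phi$;
\item $\mathit{Log}(M^*)=\mathit{Log}(M')$.
\end{enumerate}
The {\em weak extension property} asks for (1) only for sentences $\forall i{<}|a|\ \exists y{<}r(a)\ \psi(a,i,y)$ with $\psi$ quantifier-free and $r$ a term.
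\end{df}

The counting in the first half of the proof follows \Kra, Pudl\'ak and Takeuti~\cite{kpt}. Related uses of their witnessing theorem appear in~\cite{cookthapen,kralim}.

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Assume the weak extension property. Let $A,B\in\NP$ be disjoint, defined by $\exists y\,V_A(a,y)$ and $\exists z\,V_B(a,z)$. Here $V_A,V_B$ are quantifier-free and include polynomial bounds on the lengths of the witnesses.

For a sequence $x$ let $\phi_x$ be the usual propositional formula saying that no entry of $x$ is in $B$. It is computable from $x$ in polynomial time. From a falsifying assignment one computes in polynomial time some $i<\lh(x)$ and $z$ with $V_B((x)_i,z)$. This last fact and the disjointness of $A$ and $B$ are universal sentences, so they belong to $\forall\PV$.

\medskip

\noindent{\em Claim:} If $M\models\forall\PV$ and $M\models\forall i{<}\lh(x)\,\exists y\,V_A((x)_i,y)$, then $\phi_x$ has a proof in $M$ in some proof system.

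\medskip

\noindent{\em Proof of the Claim:} Otherwise we get $M^*$ and $M'$ for $\phi_x$. In $M'$ there are $i<\lh(x)$ and $z$ with $V_B((x)_i,z)$. As $i\le|x|$, we have $i\in\mathit{Log}(M')=\mathit{Log}(M^*)\subseteq M^*$. By (1) there is $y\in M^*$ with $V_A((x)_i,y)$. So $A$ and $B$ intersect in $M'$, which is impossible.\hfill$\dashv$

\medskip

By compactness, finitely many proof systems suffice for all $M$ and $x$. Let $Q$ be their union. Then $\forall\PV$ proves
$$
\forall x\ \exists i,p\ \forall y\ \Big(Q(p,\phi_x)\ \vee\ \big(i<\lh(x)\wedge\neg V_A((x)_i,y)\big)\Big).
$$
By the witnessing theorem of~\cite{kpt}, there are a constant $c\ge1$ and a polynomial time student who proposes pairs $(i,p)$, each computed from $x$ and the previous answers $y$. Whatever the answers are, one of the first $c$ proposals satisfies the matrix together with the answer to it.

Let $x$ list $c$ elements of $A$. Answer each proposal $(i,p)$ with the least witness for $(x)_i\in A$, or with 0 if $i\ge c$. Then the second disjunct never holds. So the student produces a $Q$-proof of $\phi_x$ after at most $c-1$ answers, and thus without seeing the witness for some entry.

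Fix a length $k$ and let $A_k$ be the set of strings of length $k$ in $A$. Say that a set $Y\subseteq A_k$ of size $c-1$ {\em vouches for} a string $a\notin Y$ of length $k$ if the following holds: on the increasing list $x$ of $Y\cup\{a\}$, and with answers as above, the student produces a $Q$-proof of $\phi_x$ before a witness for $a$ has to be supplied. Given $Y$ and its least witnesses, this can be tested in polynomial time. By the soundness of $Q$, it implies $a\notin B$.

We have seen that every $c$-element set $X\subseteq A_k$ contains some $a$ for which $X\setminus\{a\}$ vouches. So for every $W\subseteq A_k$ with $|W|\ge2c$, some $Y\subseteq W$ vouches for at least
$$
\binom{|W|}{c}\Big/\binom{|W|}{c-1}=\frac{|W|-c+1}{c}\ \ge\ \frac{|W|}{2c}
$$
elements of $W$. Start with $W:=A_k$, remove these elements, and repeat. After at most $2ck$ steps fewer than $2c$ elements remain. Hardwire the remaining elements and the chosen sets $Y$ with their witnesses. This gives a polynomial size circuit that accepts all of $A_k$ and no element of $B$.

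\medskip

For the converse, assume that all disjoint $\NP$ pairs are separable in $\P$, and let $M$ and $\phi$ be as in Definition~\ref{df:ext}. By a theorem of \Kra\ and Pudl\'ak, in the form stated in~\cite{kraneu}, some extension of $M$ to a model of $\forall\PV$ contains an assignment falsifying $\phi$.

In any such extension the elements bounded by elements of $M$ form a substructure. It is a model of $\forall\PV$, it is a cofinal extension of $M$, and it contains the assignment. So the usual chain construction gives a cofinal extension $M'\models\forall\PV$ of $M$ that falsifies $\phi$ and is closed in the following sense: a bounded existential sentence with parameters from $M'$ holds in $M'$ whenever it holds in some model of $\forall\PV$ extending $M'$. We show that $M^*:=M'$ satisfies the weak form of (1).

Let $M\models\forall i{<}|a|\,\exists y{<}r(a)\,\psi(a,i,y)$, and suppose some $i<|a|$ in $M'$ has no witness $y$ in $M'$. By closure and compactness, there are a quantifier-free formula $\theta$ and $z\in M'$ such that $M'\models\theta(a,i,z)$ and
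$$
\forall\PV\vdash\theta(x,j,z')\to\neg\exists y{<}r(x)\,\psi(x,j,y).
$$
Hence the $\NP$ sets
$$
\{(x,j,e)\mid\exists y{<}r(x)\,\psi(x,j,y)\}\quad\text{and}\quad\{(x,j,e)\mid\exists z'{<}e\ \theta(x,j,z')\}
$$
are disjoint. Let $I\in\P$ contain the first and avoid the second. Both facts belong to $\forall\PV$. By cofinality choose $e\in M$ with $z<e$. Then $M\models\forall j{<}|a|\,I(a,j,e)$. Over $\forall\PV$ this sentence is equivalent to a quantifier-free one, so it holds in $M'$. But $M'\models\neg I(a,i,e)$, a contradiction.
\end{proof}

\section{Conclusion}

Average-case hardness of the base function does not make an NW generator hard for resolution, even when the generator is cryptographically secure. A correct version of Razborov's conjectures has to relate the advantage of $f$ to the output length. For black-box arguments, Theorems~\ref{thm:main} and~\ref{thm:bb} locate the threshold at $1/m$, up to a factor $m^{o(1)}$.

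On the model-theoretic side, two general methods have been proposed to pass from local witness models to lower bounds. Under standard assumptions both fail. Collection cannot be obtained from (H), nor from the hardness of the base function, and the extension property is false if one-way permutations exist.

\paragraph{Questions}
The main question is whether NW generators are hard for Extended Frege when $f$ is $(m^{\omega(1)},m^{-\omega(1)})$-hard. Theorem~\ref{thm:bb} is evidence that they are. Under the assumptions of Theorem~\ref{thm:S}, a proof would have to use some property of Extended Frege that not all proof systems share.

Two smaller questions concern Theorem~\ref{thm:main}. Its designs are obtained by the probabilistic method, and we do not know explicit ones. We also do not know whether pseudorandomness can be kept for $m=2^{\ell^{\Omega(1)}}$.

\begin{thebibliography}{99}\itemsep=0pt\small

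\bibitem{alekh} M.~Alekhnovich, E.~Ben-Sasson, A.~A.~Razborov and A.~Wigderson. Pseudorandom generators in propositional proof complexity. {\em SIAM Journal on Computing} 34(1):67--88, 2004.

\bibitem{bm} B.~Barak and M.~Mahmoody-Ghidary. Merkle puzzles are optimal. {\em CRYPTO}, 2009.

\bibitem{cookthapen} S.~A.~Cook and N.~Thapen. The strength of replacement in weak arithmetic. {\em ACM Transactions on Computational Logic} 7(4), 2006.

\bibitem{erdos} P.~Erd\H{o}s. On a combinatorial problem II. {\em Acta Mathematica Academiae Scientiarum Hungaricae} 15:445--447, 1964.

\bibitem{hm} J.~Heil and M.~M\"uller. Nonstandard combinatorial ultrafilters and a new local witness model. arXiv preprint, October 2026.

\bibitem{ilango} R.~Ilango. The oracle derandomization hypothesis is false (and more) assuming no natural proofs. Preprint, 2025.

\bibitem{ir} R.~Impagliazzo and S.~Rudich. Limits on the provable consequences of one-way permutations. {\em STOC}, 1989.

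\bibitem{khaniki} E.~Khaniki. Nisan-Wigderson generators in proof complexity: new lower bounds. {\em Computational Complexity Conference}, 2022.

\bibitem{kps} E.~Khaniki, J.~Pich and D.~Sokolov. Efficient adversaries. arXiv:2611.37552, 2026.

\bibitem{ks} O.~Korten and R.~Santhanam. How to construct random strings. {\em Computational Complexity Conference}, 2025.

\bibitem{krawphp} J.~\Kra. On the weak pigeonhole principle. {\em Fundamenta Mathematicae} 170:123--140, 2001.

\bibitem{krajml} J.~\Kra. On the proof complexity of the Nisan-Wigderson generator based on a hard $\NP\cap\coNP$ function. {\em Journal of Mathematical Logic} 11(1):11--27, 2011.

\bibitem{krafind} J.~\Kra. On the computational complexity of finding hard tautologies. arXiv:1212.1789, 2012.

\bibitem{kralim} J.~\Kra. A limitation on the KPT interpolation. {\em Logical Methods in Computer Science} 16(3), 2020.

\bibitem{krabull} J.~\Kra. On the existence of strong proof complexity generators. arXiv:2208.11642, 2022.

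\bibitem{krapcg} J.~\Kra. {\em Proof Complexity Generators}. London Mathematical Society Lecture Note Series 497, Cambridge University Press, 2025.

\bibitem{kraneu} J.~\Kra. On $\NP\cap\coNP$ proof complexity generators. {\em Logical Methods in Computer Science} 22(2), 2026. arXiv:2506.20221.

\bibitem{kpt} J.~\Kra, P.~Pudl\'ak and G.~Takeuti. Bounded arithmetic and the polynomial hierarchy. {\em Annals of Pure and Applied Logic} 52:143--153, 1991.

\bibitem{lrz} X.~Li, H.~Ren and Y.~Zhong. Many proof complexity generators inside one demi-bits generator. arXiv:2609.23228, 2026.

\bibitem{nw} N.~Nisan and A.~Wigderson. Hardness vs randomness. {\em Journal of Computer and System Sciences} 49(2):149--167, 1994.

\bibitem{pich} J.~Pich. Nisan-Wigderson generators in proof systems with forms of interpolation. {\em Mathematical Logic Quarterly} 57(4), 2011.

\bibitem{ps} J.~Pich and R.~Santhanam. Strong co-nondeterministic lower bounds for NP cannot be proved feasibly. {\em STOC}, 223--233, 2021.

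\bibitem{raz} A.~A.~Razborov. Pseudorandom generators hard for $k$-DNF resolution and polynomial calculus resolution. {\em Annals of Mathematics} 181(2):415--472, 2015.

\bibitem{rwz} H.~Ren, Y.~Wang and Y.~Zhong. Hardness of range avoidance and proof complexity generators from demi-bits. arXiv:2511.14061, 2025.

\end{thebibliography}

\end{document}
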